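\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Assumption}[Theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vt}{\vartheta}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
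\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\cum}{cum}
\DeclareMathOperator{\osc}{osc}
\setlist[enumerate]{label=(\alph*),itemsep=2pt}
\allowdisplaybreaks

\begin{document}

\title{Sharp minimax and adaptive estimation for continuous-time locally stationary L\'evy-driven state space models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the exact asymptotic minimax risk for estimating the coefficient curves of a time-varying L\'evy-driven state space model from low-frequency observations. On Sobolev balls of any smoothness $\beta>1/2$ it is given by Pinsker's formula, with the inverse Fisher information rate of the exact, non-Gaussian likelihood as noise level. The lower bound holds even if the law of the L\'evy process is known. It is attained by a single estimator that uses neither this law, nor the smoothness, nor the radius of the ball, and that never evaluates a likelihood. We also obtain pointwise asymptotic normality with the inverse information as covariance. The proofs rest on an identity of independent interest: the information rate does not increase if the hidden state is revealed at sparse times, and it is exhausted by polynomial moments.\\
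For Ornstein-Uhlenbeck processes we show that the gain over least squares can be arbitrarily large, and that the same adaptation to the noise is impossible in the stationary model.
\end{abstract}

\section{Introduction}
L\'evy-driven state space models, which include the CARMA processes, are the basic linear time series models in continuous time. Versions with slowly varying coefficients were developed in \cite{BSS,SS}, and Str\"oh \cite{S} proposed the first estimators of their coefficient curves. He localized the Gaussian quasi-maximum likelihood estimator of \cite{SchS} and the Whittle estimator of \cite{FM} and proved that both are consistent. For Ornstein-Uhlenbeck processes he also proved asymptotic normality of a least squares estimator. Rates and limit distributions in the general model were left open, as was the choice of the bandwidth. Behind these problems lies a more basic one. How accurately can the curves be estimated at all, and can this accuracy be reached when neither their smoothness nor the law of the noise is known?

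We answer both questions. Suppose that $N$ equidistant observations are available and that the parameter curve $\vt:[0,1]\to\R^d$ lies in a Sobolev ball of smoothness $\beta>1/2$ and squared radius $Q$. We show that the minimax mean integrated squared error is asymptotically
\begin{equation}\label{eq:intro}
\big((2\beta+1)Q\big)^{\frac1{2\beta+1}}\left(\frac{\beta}{\pi(\beta+1)}\cdot\frac1N\int_0^1\tr I_L(\vt(u))^{-1}du\right)^{\frac{2\beta}{2\beta+1}},
\end{equation}
in the sense of Corollary \ref{cor:main}. Here $I_L(\theta)$ is the Fisher information per observation of the exact likelihood in the stationary model with parameter $\theta$ and \emph{known} driving L\'evy process $L$. One estimator attains \eqref{eq:intro} for all $\beta$, $Q$ and $L$. We require that $L$ has an exponential moment and enough small-scale activity to have smooth densities. This covers the Gaussian and normal-inverse Gaussian (NIG) processes simulated in \cite{S}, as well as subordinators such as the inverse Gaussian process.

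The appearance of $I_L$ has two consequences. First, methods built on the Gaussian likelihood can lose an arbitrarily large factor. Second, ignorance of the noise costs nothing to first order, although in the stationary model it can cost an arbitrarily large factor.

Most earlier optimality results for locally stationary processes concern discrete time. Minimax rates for time-varying autoregressions are studied in \cite{DNvS,MPR}. Richter and Dahlhaus \cite{RD} prove that cross validation finds the best bandwidth for a given local $M$-estimator, and \cite{DR} treats bandwidth selection for local moment estimators. These two papers optimize within a given family of estimators. The closest sharp results that we know are those of Arkoun, Brua and Pergamenchtchikov \cite{AP,ABP}. They concern the fully observed autoregression of order one and a risk that is maximized over a class of noise laws, so that the information of the actual noise law does not enter. For Gaussian locally stationary sequences with sufficiently smooth spectra, \cite{BMR} proves asymptotic equivalence to a white noise model. Efficient estimation of finite-dimensional parameters under non-Gaussian innovations is treated in \cite{K} for ARMA processes and in \cite{HT} for locally stationary linear processes. These results use that independent innovations can be recovered from the data, which fails for a sampled non-Gaussian state space model of order $p\geq2$. To our knowledge, no minimax lower bound was available for the models of \cite{S}.

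The main obstacle is that the observations are one coordinate of a Markov chain on $\R^p$. Their likelihood has no closed form, and the uniform mixing conditions of the classical likelihood theory for hidden Markov models \cite{BRR,DMR} fail. For subordinators even the transition density may vanish on open sets. We therefore enclose the information between two quantities that are easier to handle. It is at most the information obtained when the state is revealed at every $m$-th step, which is what the lower bound needs. It is at least the information carried by finitely many polynomial moments, which is what the estimator uses. Theorem \ref{thm:info} shows that both bounds have the same limit. Polynomial moments depend on $L$ only through finitely many cumulants. As these do not change over time, they can be estimated from the whole sample, faster than the curve itself.

Several ideas are borrowed. The constant in \eqref{eq:intro} is Pinsker's \cite{P}; versions for independent observations that involve the Fisher information or a variance function are in \cite{E,EP}. Its derivation from the van Trees inequality follows \cite{BL,GiL}. We reduce the data to a regression problem by binning, as in \cite{BCZ}, and select a filter by unbiased risk estimation, as in \cite{CGPT}. That sufficiently many moment conditions reproduce the likelihood bound is known for stationary Markov observations \cite{CF}; see \cite{GaL} for a related result on partially observed diffusions. Our treatment of the hidden state adapts the cluster swapping of \cite{Sh}. It takes the place of conditional ergodicity results such as \cite{TvH}, which assume positive transition densities.

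The paper is organized in the following way. Section \ref{sec2} introduces the model and its stationary approximations, and Section \ref{sec3} identifies the information rate. Section \ref{sec4} contains the lower bound, the estimator and the main results. Ornstein-Uhlenbeck processes are discussed in Section \ref{sec5}. The proofs are collected in Section \ref{sec6}.

\subsection{Notation}
We write $A'$ for the transpose of a matrix, $\one$ for an identity matrix or operator and $1_E$ for an indicator. The Euclidean norm is $|\cdot|$. For matrices $\norm{\cdot}$ is the operator norm. For functions on $[0,1]$, $\norm{\cdot}$ and $\ip{\cdot}{\cdot}$ are the norm and the inner product of $L^2([0,1],\R^d)$, $\norm{\cdot}_\infty$ is the uniform norm, and $\osc(f;E)=\sup_{u,v\in E}|f(u)-f(v)|$. Norms of random variables are written $\norm{\cdot}_{L^q}$. Positive constants $c,C$ may change from line to line.

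\section{Time-varying L\'evy-driven state space models}\label{sec2}

\subsection{Model and observations}
Let $L$ be a two-sided real L\'evy process with Gaussian variance $\Sigma$, L\'evy measure $\nu$ and exponent $\Psi$, so that $E[e^{izL(1)}]=e^{\Psi(z)}$. Let $\kappa_s$ be the $s$-th cumulant of $L(1)$.

\begin{Assumption}\label{ass:L}
We have $\kappa_1=0$, $\kappa_2=1$, $E[e^{c|L(1)|}]<\infty$ for some $c>0$, and
\begin{equation}\label{eq:HW}
-\mathfrak{Re}\,\Psi(z)/\log|z|\longrightarrow\infty\qquad\text{as }|z|\to\infty .
\end{equation}
\end{Assumption}

Condition \eqref{eq:HW} is the Hartman-Wintner condition. It holds if $\Sigma>0$, and also if $\int_{|x|\le\epsilon}x^2\nu(dx)\geq c\epsilon^{2-\alpha}$ for some $\alpha>0$ and all small $\epsilon$. The normalization $\kappa_2=1$ is no restriction, since the scale of the noise can be included in the parameter.

Let $\cO\subset\R^d$ be open and let $\Theta\subset\cO$ be compact with non-empty interior. For $\theta\in\cO$ we are given a $p\times p$ matrix $A_\theta$ and vectors $B_\theta,C_\theta\in\R^p$. The stationary model is
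\[
\tilde Y_\theta(t)=\int_{-\infty}^tg_\theta(t-s)L(ds),\qquad g_\theta(s)=B_\theta'e^{A_\theta s}C_\theta .
\]
Its autocovariances $\gamma(\theta)=(E[\tilde Y_\theta(0)\tilde Y_\theta(k)])_{0\le k<2p}$ do not depend on $L$.

\begin{Assumption}\label{ass:C}\leavevmode
\begin{enumerate}
\item The map $\theta\mapsto(A_\theta,B_\theta,C_\theta)$ is infinitely differentiable.
\item Each triplet is controllable and observable, and the eigenvalues of $A_\theta$ lie in the set $\{z:\mathfrak{Re}\,z<0,\ |\mathfrak{Im}\,z|<\pi\}$.
\item The map $\gamma$ is injective and its Jacobian has rank $d$ on $\cO$.
\end{enumerate}
\end{Assumption}

Both assumptions are in force throughout. Part (b) consists of the conditions (C2), (C5) and (C7) of \cite{S}. Any two autocovariance sequences of the model satisfy a common linear recursion of order $2p$. Injectivity of $\gamma$ therefore says that the parameter is identified by the sampled spectral density, as is required in \cite{S,SchS}. The rank condition is the usual local version of this requirement.

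A \emph{curve} is a continuous map $\vt:[0,1]\to\cO$, extended to $\R$ by its values at $0$ and $1$. Let $\Phi_N$ solve $\partial_t\Phi_N(t,s)=A_{\vt(t/N)}\Phi_N(t,s)$ with $\Phi_N(s,s)=\one$. We observe
\begin{equation}\label{eq:model}
Y_k=B_{\vt(k/N)}'Z_N(k),\quad k=1,\dots,N,\qquad\text{where}\quad Z_N(t)=\int_{-\infty}^t\Phi_N(t,s)C_{\vt(s/N)}L(ds).
\end{equation}
In the notation of \cite{S} we have $Y_k=Y_N(k/N)$, which is the sampling scheme (O1) with step one. Other fixed steps reduce to this case by a change of the time unit. The matrices $A_{\vt(u)}$ need not commute.

Let $O_\theta$ be the invertible matrix with rows $B_\theta',B_\theta'A_\theta,\dots,B_\theta'A_\theta^{p-1}$. We call $X_k=O_{\vt(k/N)}Z_N(k)$ the \emph{state}. It is a Markov chain whose first coordinate is $Y_k$. We refer to the other coordinates as \emph{hidden}. For a constant curve we recover the stationary model.

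\subsection{Stationary approximations}\label{sec2-2}
The curves below need not be Lipschitz, so we use the following form of local stationarity.

\begin{Lemma}\label{lem:approx}
Let $\Theta_1\subset\cO$ be compact. There are $\delta_0,c_0>0$ such that the following holds for all $N$ and all $\Theta_1$-valued curves whose oscillation on intervals of length $1/N$ is at most $\delta_0$.
\begin{enumerate}
\item $\norm{\Phi_N(t,s)}\le Ce^{-c_0(t-s)}$ for $s\le t$.
\item $\norm{Y_k-\tilde Y_\theta(k)}_{L^q}\le C\sum_{i\geq1}e^{-c_0i}\sup_{k-i\le\tau\le k}|\vt(\tau/N)-\theta|$ for $\theta\in\Theta_1$ and $q\geq2$.
\item If $f_i$ is a monomial in $Y_{k_i},\dots,Y_{k_i-r}$, $i=1,\dots,s$, then
\[
|\cum(f_1,\dots,f_s)|\le Ce^{-c_0(\max_ik_i-\min_ik_i)} .
\]
\end{enumerate}
The constants $C$ depend only on the model, $\Theta_1,q,r,s$, the degrees of the monomials and bounds for finitely many moments of $L(1)$.
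\end{Lemma}
\begin{proof}
See Section \ref{sec6-1}.
\end{proof}

\section{The Fisher information rate}\label{sec3}
In this section the curve is constant and equal to $\theta$, and $L$ is fixed. Let $\cJ_m(\theta)$ be the Fisher information matrix of $(Y_0,\dots,Y_m)$, and let $\cJ_m^+(\theta)$ be that of $(X_0,Y_1,\dots,Y_{m-1},X_m)$. In particular, $\cJ_0^+(\theta)$ is the information of $X_0$. These matrices are finite and continuous in $\theta$ by Lemma \ref{lem:dens} below.

For a function $f$ of finitely many observations, let $\sigma^2_\theta(f)=\sum_{k\in\Z}\Cov_\theta(f,f_k)$ be its long-run variance, where $f_k$ is $f$ shifted by $k$ time steps. Let $\phi_r(k)$ be the vector of all monomials of degree $1,\dots,r$ in $Y_k,\dots,Y_{k-r+1}$. We define
\begin{equation}\label{eq:mu}
\mu_r=E_\theta[\phi_r(0)],\qquad D_r=\frac{\partial\mu_r}{\partial\theta'},\qquad S_r=\sum_{k\in\Z}\Cov_\theta(\phi_r(0),\phi_r(k)),
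\end{equation}
and, for $r\geq2p$,
\begin{equation}\label{eq:W}
I_r=D_r'\big(S_r+\tfrac1r\one\big)^{-1}D_r,\qquad W_r=I_r^{-1}D_r'\big(S_r+\tfrac1r\one\big)^{-1},\qquad V_r=W_rS_rW_r'.
\end{equation}
Since $\gamma$ is a subvector of $\mu_r$, the matrix $I_r$ is positive definite. For $k_i\geq0$ we have
\begin{equation}\label{eq:cum}
\cum(Y_0,Y_{k_2},\dots,Y_{k_s})=\kappa_s\int_0^\infty g_\theta(\tau)\prod_{i=2}^sg_\theta(\tau+k_i)\,d\tau .
\end{equation}
Hence the quantities in \eqref{eq:mu} are known functions that are smooth in $\theta$ and polynomial in $\kappa=(\kappa_3,\dots,\kappa_{2r})$. We write $\mu_r(\theta,\kappa)$, $W_r(\theta,\kappa)$ and so on when this dependence matters.

\begin{Theorem}\label{thm:info}
There is a continuous, positive definite matrix function $I_L$ on $\cO$ such that:
\begin{enumerate}
\item $\cJ_m(\theta)/m\to I_L(\theta)$ as $m\to\infty$.
\item $(\cJ_m^+(\theta)-\cJ_0^+(\theta))/m\to I_L(\theta)$, and the convergence is locally uniform along $m=2^i$.
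\item For $h\in\R^d$, with the supremum taken over all polynomials $f$ in finitely many observations,
\begin{equation}\label{eq:var}
h'I_L(\theta)h=\sup_f\big\{2h'\nabla_\theta E_\theta[f]-\sigma_\theta^2(f)\big\}.
\end{equation}
\item $I_L^{-1}\le V_r\le I_r^{-1}$, and $I_r\to I_L$ locally uniformly as $r\to\infty$.
\end{enumerate}
\end{Theorem}
\begin{proof}
See Section \ref{sec6-2}.
\end{proof}

\section{Sharp minimax estimation of the parameter curve}\label{sec4}

\subsection{The lower bound}\label{sec4-1}
For $\beta>1/2$ and $f\in L^2([0,1],\R^d)$ with Fourier coefficients $\hat f_k$, let
\[
[f]_\beta^2=\sum_{k\in\Z}|2\pi k|^{2\beta}|\hat f_k|^2,\qquad |f|_\beta=\min\big\{[f-\mathsf p]_\beta:\ \mathsf p\text{ a polynomial of degree at most }\lceil\beta\rceil\big\}.
\]
Subtracting a polynomial removes the periodicity constraint. For integer $\beta$ and $f$ in the Sobolev space of order $\beta$ we have $|f|_\beta\le\norm{f^{(\beta)}}$, as one sees by matching the derivatives of order less than $\beta$ at the two endpoints.

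Fix $Q>0$, $\epsilon\in(0,\infty]$ and a curve $\vt_0$ with values in the interior of $\Theta$ and $|\vt_0|_\beta<\infty$. We consider the class of curves
\[
\cF=\cF(\beta,Q,\vt_0,\epsilon)=\big\{\vt:[0,1]\to\Theta\ :\ |\vt-\vt_0|_\beta^2\le Q,\ \norm{\vt-\vt_0}_\infty\le\epsilon\big\}.
\]
Small $\epsilon$ gives local minimax statements, while constant $\vt_0$ and $\epsilon=\infty$ give the full Sobolev ball. Put
\[
v_L(\vt)=\int_0^1\tr I_L(\vt(u))^{-1}du,\qquad
\cR_N(v)=\big((2\beta+1)Q\big)^{\frac1{2\beta+1}}\Big(\frac{\beta v}{\pi(\beta+1)N}\Big)^{\frac{2\beta}{2\beta+1}} .
\]

\begin{Theorem}\label{thm:lower}
With the infimum taken over all estimators based on $Y_1,\dots,Y_N$, which may depend on $\cF$ and on the law of $L$,
\[
\liminf_{N\to\infty}\ \inf_{\hat\vt}\ \sup_{\vt\in\cF}\ \frac{E_{\vt,L}\norm{\hat\vt-\vt}^2}{\cR_N(v_L(\vt))}\geq1 .
\]
\end{Theorem}
\begin{proof}
See Section \ref{sec6-3}.
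\end{proof}

\subsection{The estimator}\label{sec4-2}
Let $c_s(\theta)$ be the vector of the integrals in \eqref{eq:cum} with $0\le k_2,\dots,k_s<p$. The next lemma shows that every cumulant of the noise is visible in the sampled process.

\begin{Lemma}\label{lem:cs}
We have $c_s(\theta)\ne0$ for all $s\geq3$ and $\theta\in\cO$.
\end{Lemma}
\begin{proof}
We omit $\theta$. By Assumption \ref{ass:C}(b), $A$ is the principal logarithm of $e^A$ and hence a polynomial in $e^A$. So the rows $B'e^{Ak}$, $0\le k<p$, span $\R^p$. Therefore the functions $g(\cdot+k)$, $0\le k<p$, span the space $\mathcal G=\{b'e^{A\cdot}C:b\in\R^p\}$, which has dimension $p$ by controllability.

The span of all products of $s-1$ elements of $\mathcal G$ contains $g^{s-2}\mathcal G$ and is invariant under differentiation. Its complexification thus has a basis of functions $\tau^ie^{-z\tau}$, $0\le i<n_z$, with $\mathfrak{Re}\,z>0$ and $\sum_zn_z\geq p$. If $c_s=0$, then $g$ is orthogonal to all of them. Its Laplace transform $B'(z\one-A)^{-1}C$ then has at least $p$ zeros, counted with multiplicity. This is impossible, because its numerator is a non-zero polynomial of degree less than $p$.
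\end{proof}

Fix $r\geq2p$ and a compact neighborhood $\Theta_1\subset\cO$ of $\Theta$. Let $M=\lfloor\sqrt N\rfloor$, $\ell=\lceil\log N\rceil$ and $E_j=(\frac{j-1}M,\frac jM]$ for $j=1,\dots,M$. We identify an element of $(\R^d)^M$ with the function that takes its $j$-th entry on $E_j$, and we write $\bar f$ for the step function of the averages of $f$ over the $E_j$. The data enter only through
\[
T_j=\text{the average of }\phi_{2r}(k)\text{ over all }k\geq2r\text{ with }k/N\in E_j .
\]
For a vector $t$ indexed like $\phi_{2r}$, let $t^{(r)}$ and $t^\gamma$ be the subvectors corresponding to $\phi_r$ and to $\gamma$.

\medskip\noindent\textbf{Step 1: pilot estimator.} Let $G(t)$ be a measurable minimizer of $|t^\gamma-\gamma(\theta)|$ over $\theta\in\Theta_1$.

\medskip\noindent\textbf{Step 2: cumulants of the noise.} The formula that expresses cumulants by moments gives polynomial maps $\tilde c_s$ with $\tilde c_s(\mu_{2r}(\theta,\kappa))=\kappa_sc_s(\theta)$ for $3\le s\le2r$. Put
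\[
\Gamma(t)=\bigg(\frac{\tilde c_s(t)'c_s(G(t))}{|c_s(G(t))|^2}\bigg)_{3\le s\le2r},\qquad\hat\kappa=\frac1M\sum_{j=1}^M\Gamma(T_j).
\]

\noindent\textbf{Step 3: one-step correction.} Put
\[
H(t,\kappa)=G(t)+W_r(G(t),\kappa)\big(t^{(r)}-\mu_r(G(t),\kappa)\big).
\]
Let $\tilde\vt_j$ be the projection of $H(T_j,\hat\kappa)$ onto a fixed closed ball containing $\Theta_1$, and let $\tilde\vt$ be the corresponding step function. Put $\hat V_j=V_r(G(T_j),\hat\kappa)$ and $\hat v=M^{-1}\sum_j\tr\hat V_j$. If one of the required inverses does not exist, all these estimators are set to zero.

\medskip\noindent\textbf{Step 4: smoothing.} Consider the weights
\[
\lambda_k=1\quad\text{for }|k|\le\ell,\qquad\lambda_k=(1-|k/J|^\alpha)_+\quad\text{for }|k|>\ell,
\]
where $\alpha\in\{\frac12+\frac i\ell:0\le i\le\ell^2\}$ and $J\in\{(1+\frac1\ell)^i:i\geq0\}$ with $J<M/2$. Let $\Lambda$ be the circulant $M\times M$ matrix that multiplies the $k$-th discrete Fourier coefficient by $\lambda_k$, for $-M/2<k\le M/2$. It acts on step functions componentwise. There are $O(\ell^4)$ such matrices. Let $\mathcal P$ be the space of all $\bar{\mathsf p}$, where $\mathsf p$ is an $\R^d$-valued polynomial of degree at most $\ell$. Choose $\hat\Lambda$ and $\hat f\in\mathcal P$ to minimize
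\begin{equation}\label{eq:crit}
\norm{(\one-\Lambda)(\tilde\vt-f)}^2+2\hat v\,\frac{\tr\Lambda}N,
\end{equation}
and define
\[
\hat\vt_N=\hat f+\hat\Lambda(\tilde\vt-\hat f).
\]

\subsection{Sharp adaptivity and asymptotic normality}\label{sec4-3}
We let the order $r=r_N$ grow slowly. Section \ref{sec6-4} defines a sequence $r_N^*\to\infty$ that depends only on the family $(A_\theta,B_\theta,C_\theta)$ and on the sets fixed in Section \ref{sec4-2}. From now on $r_N$ is any sequence with $2p\le r_N\le r_N^*$ and $r_N\to\infty$. Thus $\hat\vt_N$ depends neither on $L$ nor on $\beta,Q,\vt_0,\epsilon$.

\begin{Theorem}\label{thm:upper}
For every $L$ satisfying Assumption \ref{ass:L} and every class $\cF=\cF(\beta,Q,\vt_0,\epsilon)$ with $\beta>1/2$,
\[
\limsup_{N\to\infty}\ \sup_{\vt\in\cF}\ \frac{E_{\vt,L}\norm{\hat\vt_N-\vt}^2}{\cR_N(v_L(\vt))}\le1 .
\]
\end{Theorem}
\begin{proof}
See Section \ref{sec6-4}.
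\end{proof}

Together, the two bounds give our main result.

\begin{Corollary}\label{cor:main}
For every such $L$ and $\cF$,
\[
\lim_{N\to\infty}\ \inf_{\hat\vt}\ \sup_{\vt\in\cF}\frac{E_{\vt,L}\norm{\hat\vt-\vt}^2}{\cR_N(v_L(\vt))}
=\lim_{N\to\infty}\ \sup_{\vt\in\cF}\frac{E_{\vt,L}\norm{\hat\vt_N-\vt}^2}{\cR_N(v_L(\vt))}=1 .
\]
If $\Theta$ is the closure of its interior, the minimax risk over all $\Theta$-valued curves with $|\vt|_\beta^2\le Q$ is $(1+o(1))\,\cR_N(\max_\Theta\tr I_L^{-1})$, and $\hat\vt_N$ attains it.
\end{Corollary}
\begin{proof}
The first claim combines Theorems \ref{thm:lower} and \ref{thm:upper}. For the second, use Theorem \ref{thm:upper} with constant $\vt_0$ and $\epsilon=\infty$. Then use Theorem \ref{thm:lower} with small $\epsilon$ and a constant $\vt_0$ close to a maximizer of $\tr I_L^{-1}$.
\end{proof}

Smoothing $\tilde\vt$ with a kernel yields pointwise confidence regions. As in \cite{S}, a localizing kernel is a function $K$ of bounded variation with support $[-1,1]$ and integral one.

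\begin{Theorem}\label{thm:clt}
Let $\vt$ be a Lipschitz curve in $\Theta$, $u\in(0,1)$, and $K$ a localizing kernel. Let $N^{-1/2+\delta}\le b_N\le N^{-\delta}$ for some $\delta>0$, and put $K_N(x)=b_N^{-1}K((x-u)/b_N)$. Then
\[
\sqrt{Nb_N}\Big(\int_0^1K_N\tilde\vt-\int_0^1K_N\vt\Big)\overset d\longrightarrow\mathcal N\Big(0,\ I_L(\vt(u))^{-1}\int K^2\Big).
\]
If $Nb_N^3\to0$, the centering can be replaced by $\vt(u)$. If $u\in E_{j_N}$, then $\hat V_{j_N}$ is a consistent estimator of $I_L(\vt(u))^{-1}$.
\end{Theorem}
\begin{proof}
See Section \ref{sec6-4}.
\end{proof}

\begin{Remark}\leavevmode
\begin{enumerate}
\item The perturbations used for Theorem \ref{thm:lower} are smooth and vanish near $0$ and $1$. For integer $\beta$, Corollary \ref{cor:main} therefore also holds for the classical ball $\norm{(\vt-\vt_0)^{(\beta)}}^2\le Q$.
\item The sequence $r_N^*$ comes from a diagonal argument, and we give no rate for it. For fixed $r\geq2p$, the proofs yield Theorems \ref{thm:upper} and \ref{thm:clt} with $V_r$ in place of $I_L^{-1}$.
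\item The limits are taken for fixed $L$. Heavy-tailed noise, noise violating \eqref{eq:HW} (such as gamma or compound Poisson processes) and the sparse sampling scheme (O2) of \cite{S} are not covered.
\end{enumerate}
\end{Remark}

\section{Time-varying L\'evy-driven Ornstein-Uhlenbeck processes}\label{sec5}
Let $p=1$, $A_\theta=-a$, $B_\theta=1$ and $C_\theta=\sigma$ with $a,\sigma>0$. Assumption \ref{ass:C} holds, since $\gamma=\frac{\sigma^2}{2a}(1,e^{-a})'$. In the stationary model $Y_k=e^{-a}Y_{k-1}+\varepsilon_k$, where the $\varepsilon_k$ are independent with density $q_\theta$.

\begin{Example}[The gain over least squares]
Let $\theta=(a,\sigma)$, $e_1=(1,0)'$ and $\iota=\Var(\varepsilon_1)\int(\partial_xq_\theta)^2/q_\theta$. The score of one transition is
\[
e^{-a}Y_{k-1}\,\partial_x\log q_\theta(\varepsilon_k)\,e_1+\nabla_\theta\log q_\theta(\varepsilon_k).
\]
The two terms are uncorrelated, because $Y_{k-1}$ is centered and independent of $\varepsilon_k$. Hence
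\[
I_L(\theta)=\frac{\iota}{e^{2a}-1}\,e_1e_1'+\int\frac{\nabla_\theta q_\theta(\nabla_\theta q_\theta)'}{q_\theta},\qquad\text{so that}\qquad \big(I_L(\theta)^{-1}\big)_{11}\le\frac{e^{2a}-1}{\iota}.
\]
With the rectangular kernel, the least squares estimator of $a(u)$ has asymptotic variance $(e^{2a(u)}-1)/2$; see \cite[Section 4.3]{S}. The variance in Theorem \ref{thm:clt} is smaller by a factor of at least $\iota$. By the Cauchy-Schwarz inequality $\iota\geq1$, with equality only for Brownian motion. The same inequality gives
\[
\iota\geq\Var(\varepsilon_1)\,(E[\cos\varepsilon_1])^2/E[\sin^2\varepsilon_1].
\]
For the NIG processes with $\Psi(z)=\alpha^2-\alpha\sqrt{\alpha^2+z^2}$, the innovation tends to zero in probability as $\alpha\to0$, while its variance is fixed. So $\iota$ is unbounded within the NIG family.
\end{Example}

\begin{Example}[No adaptation in the stationary model]
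Let $a$ be known and $\theta=\log\sigma$. Let $L$ have Gaussian variance $1/2$ and symmetric jumps of size $\pm(2\lambda)^{-1/2}$ with total intensity $\lambda$. By the Cram\'er-Rao inequality, $I_L\geq2E[\varepsilon_1\partial_xf(\varepsilon_1)]-\Var f(\varepsilon_1)$ for all smooth, compactly supported $f$. As $\lambda\to0$, the law of $\varepsilon_1$ tends to a centered normal law, for which the supremum of the right-hand side is $2$. Hence $\limsup_{\lambda\to0}I_L^{-1}\le1/2$.

Now suppose that $\theta$ is known to be constant and $L$ is unknown. Consider the submodel in which the jump intensity of $\sigma L$ is $\lambda e^t$, while its jump sizes and its Gaussian part are fixed. At $t=0$ we have $d\theta/dt=1/4$. One innovation carries information at most $\lambda$ about $t$, since this is the information of the whole path of $\sigma L$ on a unit interval. By the convolution theorem, every regular estimator of $\theta$ from $N$ innovations has asymptotic variance at least $1/(16\lambda)$ at rate $\sqrt N$. For small $\lambda$, the bound $I_L^{-1}$ is thus far out of reach in the stationary problem. At the slower rates of curve estimation it is attained.
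\end{Example}

\section{Proofs}\label{sec6}

\subsection{Proof for Section \ref{sec2-2}}\label{sec6-1}
\begin{proof}[Proof of Lemma \ref{lem:approx}]
By compactness, $\norm{e^{A_\theta t}}\le Ce^{-ct}$ on $\Theta_1$. Choose $t_0$ with $Ce^{-ct_0}\le1/4$. We have
\begin{equation}\label{eq:duh}
\Phi_N(t,s)-e^{A_\theta(t-s)}=\int_s^t\Phi_N(t,\tau)(A_{\vt(\tau/N)}-A_\theta)e^{A_\theta(\tau-s)}d\tau .
\end{equation}
On intervals of length $t_0$, $\Phi_N$ is bounded by Gronwall's inequality. Taking $\theta=\vt(s/N)$ gives $\norm{\Phi_N(s+t_0,s)}\le1/2$ for small $\delta_0$, and (a) follows by iteration.

By (a) and \eqref{eq:duh}, $Y_k-\tilde Y_\theta(k)=\int_{-\infty}^kf\,dL$ with
\[
|f(s)|\le Ce^{-c(k-s)}\sup_{s\le\tau\le k}|\vt(\tau/N)-\theta| .
\]
The $s$-th cumulant of $\int f\,dL$ is $\kappa_s\int f^s$. The integral over a unit interval therefore has $L^q$-norm at most $C\sup|f|$, and summation gives (b), after decreasing $c_0$ if necessary.

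A joint cumulant of $s$ observations is $\kappa_s$ times the integral of the product of their kernels. This proves (c) for monomials of degree one. In general the cumulant is a finite sum, over indecomposable partitions, of products of such cumulants \cite[Theorem 2.3.2]{Br}. The time spans of the blocks of an indecomposable partition add up to at least $\max k_i-\min k_i-sr$. This gives (c).
\end{proof}

\subsection{Proof for Section \ref{sec3}}\label{sec6-2}
We start with the regularity of finite-dimensional distributions. Consider kernels $g_t:\R\to\R^n$, $|t|\le t_0$, which are three times continuously differentiable in $t$ and satisfy
\begin{equation}\label{eq:kern}
|\partial_t^jg_t(s)|\le Ce^{-c|s|}\quad(0\le j\le3),\qquad\int g_t(s)g_t(s)'ds\geq c\one .
\end{equation}

\begin{Lemma}\label{lem:dens}
Let $U_t=\int g_t\,dL$.
\begin{enumerate}
\item $U_t$ has a density $f_t$. For $j\le3$ and all $\alpha,k$, the derivative $\partial_t^j\partial_x^\alpha f_t(x)$ is continuous and bounded by $C_{\alpha,k}(1+|x|)^{-k}$, where $C_{\alpha,k}$ depends on the kernels only through the constants in \eqref{eq:kern}.
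\item The support of $U_0$ is convex, and its interior is $\{f_0>0\}$.
\item The information $\cJ(g)=\int_{\{f_0>0\}}(\partial_tf_0)^2/f_0$ is finite. If $g^{(i)}$ and $g$ satisfy \eqref{eq:kern} with the same constants and $\partial_t^jg_0^{(i)}\to\partial_t^jg_0$ pointwise for $j\le2$, then $\cJ(g^{(i)})\to\cJ(g)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) By \eqref{eq:kern} there is $c_1>0$ such that $\{s:|\xi'g_t(s)|\geq c_1|\xi|\}$ has measure at least $c_1$ for every $\xi$. By \eqref{eq:HW}, the characteristic function $\exp\int\Psi(\xi'g_t(s))ds$ then decays faster than any power of $|\xi|$. All derivatives of $\Psi$ grow at most polynomially, and so do the derivatives of the exponent in $(t,\xi)$. Fourier inversion gives the claim.

(b) Let $\mathcal S$ be the support. If $\Sigma>0$, then $\mathcal S=\R^n$. If $\Sigma=0$, then $\nu$ is infinite by \eqref{eq:HW}. After a change of signs we may assume that $L$ has arbitrarily small positive jumps. Let $\mathcal K$ be the closed convex cone generated by the essential range of $g_0$. The vector $w=\int g_0$ lies in the interior of $\mathcal K$. Otherwise some $\xi\neq0$ would satisfy $\xi'g_0\geq0$ almost everywhere and $\xi'w=0$, contradicting \eqref{eq:kern}.

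Splitting off a compound Poisson factor shows that $\mathcal S+y\subset\mathcal S$ for every $y$ in the support of the L\'evy measure of $U_0$. Hence $\mathcal S+\mathcal K\subset\mathcal S$. If $L$ also has negative jumps, the same argument shows that $\mathcal S$ is invariant under the linear span of $\mathcal K$, so $\mathcal S=\R^n$. Otherwise put $m_\epsilon=\int_{x>\epsilon}x\,\nu(dx)$ and write
\[
U_0=U^{\le\epsilon}+U^{>\epsilon}-m_\epsilon w .
\]
Here the compensated small jumps $U^{\le\epsilon}$ tend to zero in $L^2$ as $\epsilon\to0$. The independent sum $U^{>\epsilon}$ of the large jumps lies in $\mathcal K$ and has $0$ in its support. So $\mathcal S$ contains sets of the form $-m_\epsilon w+o(1)+\mathcal K$. If $m_0=\infty$, they exhaust $\R^n$. If $m_0<\infty$, we obtain $\mathcal S=-m_0w+\mathcal K$. In all cases $\mathcal S$ is convex.

Applying the above to the exponent $\Psi/2$ gives $f_0=f*f$, where $f$ is a continuous density with convex support. That support must be $\mathcal S/2$. If $x$ is an interior point of $\mathcal S$, the open sets $\{y:f(y)>0\}$ and $\{y:f(x-y)>0\}$ are both dense near $x/2$. Hence $f_0(x)>0$. At all other points $f_0$ vanishes by continuity.

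(c) We use Glaeser's inequality \cite{Gl} in the form
\begin{equation}\label{eq:gl}
\frac{(\partial_tf_0(x))^2}{f_0(x)}\le2F_\delta(x),\qquad F_\delta(x)=\sup_{|t|\le\delta}|\partial_t^2f_t(x)|+\frac{2f_0(x)}{\delta^2},\qquad0<\delta\le t_0 .
\end{equation}
It follows from $0\le f_0-t|\partial_tf_0|+t^2F_\delta/2$ at $t=(2f_0/F_\delta)^{1/2}\le\delta$. By (a), the integrands of $\cJ(g^{(i)})$ and $\cJ(g)$ thus have a common integrable majorant. By Fourier inversion, $\partial_t^jf_0^{(i)}\to\partial_t^jf_0$ pointwise for $j\le2$. So the integrands converge on the interior of $\mathcal S$, and the boundary of $\mathcal S$ is a null set.

Since $E|U_t-U_0|^4=O(t^4)$, every closed ball disjoint from $\mathcal S$ has probability $O(t^4)$ under $f_t$. Hence $f_0=\partial_t^2f_0=0$ outside $\mathcal S$. There, \eqref{eq:gl} and the bound on the third derivative show that the limit superior of the integrands is at most $C\delta$ for every $\delta$. Dominated convergence completes the proof.
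\end{proof}

As $f_t\geq0$, the derivative $\partial_tf_0$ vanishes wherever $f_0$ does. The usual identities therefore hold. The derivative of an expectation is the covariance with the score, the score of a subvector is the conditional expectation of the score, and information decreases when coordinates are dropped.

In the stationary model with parameter $\theta+th$, the kernel of $(X_0,\dots,X_m)$ satisfies \eqref{eq:kern}, locally uniformly in $(\theta,h)$. Indeed, if $\xi_k$ is the last non-zero block of $\xi$, then $\xi'g_0(s)=\xi_k'O_\theta e^{A_\theta(k-s)}C_\theta$ on $(k-1,k)$. This does not vanish identically, by controllability. The lemma thus applies to all subvectors, and likewise to the innovations
\[
\varepsilon_k=X_k-FX_{k-1},\qquad F=O_\theta e^{A_\theta}O_\theta^{-1}.
\]

For the rest of this subsection fix $\theta$ and $h$. Let $q$ and $q_\infty$ be the densities of $\varepsilon_k$ and $X_0$. The set $\cD=\{q>0\}$ is open and convex. The score of $X=(X_0,\dots,X_m)$ in direction $h$ is
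\[
\zeta=s_0(X_0)+\sum_{k=1}^ms(X_{k-1},X_k),
\]
where the terms of the sum are stationary, ergodic, square integrable martingale differences. By the martingale central limit theorem and the convergence of the second moments, the variables $\zeta^2/m$ are uniformly integrable. Write $Y=(Y_0,\dots,Y_m)$, $j_m=h'\cJ_mh$ and $j_m^+=h'\cJ_m^+h$. Then
\[
j_m=E\big[E[\zeta|Y]^2\big],\qquad j_m^+=E[U^2],\quad\text{where }U=E[\zeta|X_0,Y,X_m].
\]
The following proposition is the central step.

\begin{Proposition}\label{prop:swap}
We have $j_m^+-j_m=o(m)$.
\end{Proposition}
\begin{proof}
Let $X^*$ be a conditionally independent copy of $X$ given $Y$, with innovations $\varepsilon^*_k$ and score $\zeta^*$. Then $E[U\zeta]=j_m^+$ and $E[U\zeta^*]=j_m$, so that
\begin{equation}\label{eq:diff}
j_m^+-j_m=E[U(\zeta-\zeta^*)].
\end{equation}
We show that, with high probability, the middle parts of $X$ and $X^*$ can be exchanged without changing the joint law or the value of $U$.

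\emph{Step 1: the two paths can be connected.} For an even integer $w$, call $(a,a+w)$ an edge. Let $q_a^Y(x,\tilde x)$ be the integral of $\prod_{k=a+1}^{a+w}q(x_k-Fx_{k-1})$ over the hidden coordinates of $x_{a+1},\dots,x_{a+w-1}$. Here $x_a=x$, $x_{a+w}=\tilde x$, and the first coordinates are given by $Y$. This function is lower semicontinuous in all arguments by Fatou's lemma. It is bounded, because $q$ and its first marginal density are bounded. Put
\[
\alpha_a=q_a^Y(X_a,X_{a+w})\,q_a^Y(X^*_a,X^*_{a+w}),\qquad\tilde\alpha_a=q_a^Y(X_a,X^*_{a+w})\,q_a^Y(X^*_a,X_{a+w}).
\]
We claim that for every $\delta>0$ there are $w$ and $\epsilon\in(0,1)$ such that
\begin{equation}\label{eq:claim}
P(\tilde\alpha_a<\epsilon\alpha_a)\le\delta\qquad\text{for all }m\text{ and }0\le a\le m-w .
\end{equation}

Choose a compact convex set $\cD_1\subset\cD$ and $R>0$ such that the event $\{\varepsilon_k\in\cD_1,|X_{k-1}|\le R\}$ has probability at least $1-\delta/8$. Call $k$ good if this event occurs for both $X$ and $X^*$. Both paths have the same law. By Markov's inequality, at least half of the indices $a+1,\dots,a+w$ are therefore good with probability at least $1-\delta/2$.

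Choose $w$ so large that $4R\norm F/w$ is less than the distance from $\cD_1$ to the complement of $\cD$. If at least half of the indices are good, let $t_a=0$, and let $t_k$ increase by $2/w$ at each of the first $w/2$ good indices and stay constant otherwise. The path $x_k=(1-t_k)X_k+t_kX_k^*$ leads from $X_a$ to $X^*_{a+w}$ and has first coordinates $Y_k$. Moreover,
\[
x_k-Fx_{k-1}=(1-t_k)\varepsilon_k+t_k\varepsilon_k^*+(t_k-t_{k-1})F(X^*_{k-1}-X_{k-1})\in\cD
\]
by convexity and the choice of $w$. Since $q$ is continuous, $q_a^Y(X_a,X^*_{a+w})>0$. By symmetry $\tilde\alpha_a>0$.

Now require in addition that $|X_a|,|X_a^*|\le R_2$ and that all innovations of both paths on the edge lie in a compact set $\cD_2\subset\cD$. For suitable $R_2$ and $\cD_2$ this fails with probability at most $\delta/2$. The pairs of paths on the edge that meet all these requirements form a compact set, which does not depend on $a$ or $m$. On it $\tilde\alpha_a$ is positive and lower semicontinuous, hence bounded away from zero. As $\alpha_a$ is bounded, \eqref{eq:claim} follows.

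\emph{Step 2: swapping.} Let $l<m/2$ be a multiple of $w$. Divide $[0,l]$ into $l/w$ left edges and $[m-l,m]$ into $l/w$ right edges. Given $(X,X^*)$, declare each edge \emph{free} with probability $\min(1,\tilde\alpha_a/\alpha_a)$, independently of the others. Let $\mathcal A$ be the event that there is a free left edge and a free right edge. By \eqref{eq:claim} and Markov's inequality, with probability at least $1-2\delta$ at least half of the left edges satisfy $\tilde\alpha_a\geq\epsilon\alpha_a$. The same holds on the right. Hence
\begin{equation}\label{eq:Ac}
P(\mathcal A^c)\le4\delta+2(1-\epsilon)^{l/(2w)} .
\end{equation}

Integrate out the hidden coordinates in the interiors of the edges. Up to a factor depending only on $Y$, the joint density of the remaining variables and of the labels of the edges is
\[
q_\infty(X_0)q_\infty(X_0^*)\prod_{k=l+1}^{m-l}q(\varepsilon_k)q(\varepsilon_k^*)\prod_{a\text{ free}}\min(\alpha_a,\tilde\alpha_a)\prod_{a\text{ not free}}(\alpha_a-\tilde\alpha_a)_+ .
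\]
On $\mathcal A$, exchange $X_k$ and $X^*_k$ at all remaining indices from the right end of the first free left edge to the left end of the last free right edge. Keep the labels. This map is an involution and preserves Lebesgue measure. It interchanges $\alpha_a$ and $\tilde\alpha_a$ on these two free edges and leaves them unchanged on all other edges. So it preserves the density.

The map fixes $(X_0,Y,X_m)$, and hence $U$. It interchanges $\zeta_\circ=\sum_{k=l+1}^{m-l}s(X_{k-1},X_k)$ and the corresponding sum $\zeta_\circ^*$ for $X^*$. Therefore
\[
E[U(\zeta_\circ-\zeta^*_\circ)1_{\mathcal A}]=0 .
\]

\emph{Step 3: conclusion.} We have $\norm U_{L^2}\le C\sqrt m$ and $\norm{\zeta-\zeta_\circ}_{L^2}\le C\sqrt l$. Thus \eqref{eq:diff} gives
\[
0\le\frac{j_m^+-j_m}m\le\frac C{\sqrt m}\Big(\sqrt l+\norm{\zeta_\circ1_{\mathcal A^c}}_{L^2}+\norm{\zeta^*_\circ1_{\mathcal A^c}}_{L^2}\Big).
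\]
Fix $l$ so large that the bound in \eqref{eq:Ac} is at most $5\delta$, and let $m\to\infty$. The variables $\zeta_\circ^2/m$ and $(\zeta_\circ^*)^2/m$ are uniformly integrable over all $l$ and $m$. So the limit superior is arbitrarily small for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:info}]
Let $\mathcal I$ be the supremum in \eqref{eq:var} and put $U_Y=E[\zeta|Y]$. For a polynomial $f$, let $f^{(m)}$ be the sum of all its shifts that depend only on $Y$. Then
\[
0\le\Var(f^{(m)}-U_Y)=\Var(f^{(m)})-2h'\nabla_\theta E_\theta[f^{(m)}]+j_m .
\]
Dividing by $m$ shows that $\mathcal I\le\liminf j_m/m<\infty$.

For the converse we use mixing. Since $q$ has an integrable gradient, the conditional laws of $X_n$ given $X_0=x$ and given $X_0=\tilde x$ have total variation distance at most $C|F^n(x-\tilde x)|$. So the chain is strongly mixing at an exponential rate. By Davydov's covariance inequality, the seminorm $\sigma_\theta$ satisfies $\sigma_\theta(f)\le C_m\norm f_{L^4}$ for functions $f$ of $Y$. The functional $h'\nabla_\theta E_\theta[f]=E[fU_Y]$ is also continuous in $L^4$. Polynomials are dense in $L^4$, because $Y$ has an exponential moment. We may therefore insert bounded functions of $Y$ in the supremum defining $\mathcal I$.

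Take $f=U_Y1_{\{|U_Y|\le R\sqrt m\}}$, so that $E[fU_Y]=E[f^2]$, and let $l=\lfloor\sqrt m\rfloor$. Split a long sum of shifts of $f$ into residue classes modulo $m+l$ and apply the triangle inequality. Together with the mixing bound, this gives
\[
\sigma_\theta^2(f)\le(m+l)\sum_{k\in\Z}\Cov(f,f_{k(m+l)})\le(m+l)\big(E[f^2]+CR^2me^{-cl}\big).
\]
Inserting $f/(m+l)$ yields
\[
\mathcal I\geq\frac{E[f^2]-CR^2me^{-cl}}{m+l}.
\]
By Jensen's inequality the variables $U_Y^2/m$ are uniformly integrable. Letting $m\to\infty$ and then $R\to\infty$ gives $\mathcal I\geq\limsup j_m/m$. Hence $j_m/m\to\mathcal I$, so $\mathcal I$ is a quadratic form in $h$. This defines $I_L$ and proves (a) and (c). Proposition \ref{prop:swap} gives the pointwise convergence in (b).

Next,
\[
h'I_rh=\max_b\{2b'D_rh-b'S_rb-|b|^2/r\}
\]
increases to $h'I_Lh$, by (c). So $I_L$ is positive definite, and $h'I_Lh$ is lower semicontinuous in $(\theta,h)$. On the other hand, revealing $X_m$ and using the Markov property shows that $j_{2m}^+-j_0^+\le2(j_m^+-j_0^+)$. Thus $h'I_Lh$ is also the decreasing limit of the continuous functions $(j_m^+-j_0^+)/m$, $m=2^i$. It is therefore continuous, and Dini's theorem gives the uniform convergence in (b) and (d).

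Finally, $V_r\le W_r(S_r+\frac1r\one)W_r'=I_r^{-1}$. Since $W_rD_r=\one$, inserting $f=b'W_r\phi_r(0)$ and $h=I_L^{-1}b$ in \eqref{eq:var} gives $b'V_rb\geq b'I_L^{-1}b$.
\end{proof}

\subsection{Proof for Section \ref{sec4-1}}\label{sec6-3}
We first transfer the information bound to the time-varying model.

\begin{Lemma}\label{lem:tv}
Let $\vt_N$ be curves with $\norm{\vt_N-\vt_0}_\infty\to0$. Let $\varphi_N:[0,1]\to\R^d$ be uniformly bounded, with Lipschitz constants $o(N)$. The Fisher information of $(Y_1,\dots,Y_N)$ at $t=0$ in the family $\vt_N+t\varphi_N$ is at most
\[
N\int_0^1\varphi_N(u)'I_L(\vt_0(u))\varphi_N(u)\,du+o(N).
\]
\end{Lemma}
\begin{proof}
Fix $m=2^i$ and put $u_j=jm/N$. Extend the sample to the next multiple of $m$ and reveal all states $X_{jm}$. This can only increase the information. By the Markov property the scores of the successive blocks are martingale differences. Writing $\cJ[\cdot]$ for the information of a random vector, we obtain the upper bound
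\[
\cJ[X_0]+\sum_{0\le j<N/m}\Big(\cJ[X_{jm},Y_{jm+1},\dots,Y_{jm+m-1},X_{jm+m}]-\cJ[X_{jm}]\Big).
\]
We claim that, uniformly in $j$, the $j$-th term equals
\[
\varphi_N(u_j)'(\cJ_m^+-\cJ_0^+)(\vt_0(u_j))\,\varphi_N(u_j)+o(1).
\]
It suffices to consider sequences $j=j_N$ with $u_j\to u$ and $\varphi_N(u_j)\to h$. The functions $s\mapsto\vt_N(u_j+s/N)$ and $s\mapsto\varphi_N(u_j+s/N)$ then converge locally uniformly to the constants $\vt_0(u)$ and $h$. After a time shift by $jm$, the kernel of the block and its derivatives in $t$ therefore converge pointwise to those of the stationary model with parameter $\vt_0(u)+th$. This convergence is uniform for $t$ in a small interval around $0$.

The upper bounds in \eqref{eq:kern} hold uniformly for large $N$. This follows from Lemma \ref{lem:approx}(a) and repeated use of
\[
\partial_t\Phi_N(k,s)=\int_s^k\Phi_N(k,\tau)\,\partial_tA_{(\vt_N+t\varphi_N)(\tau/N)}\,\Phi_N(\tau,s)\,d\tau .
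\]
The lower bound in \eqref{eq:kern} is inherited from the limit. So Lemma \ref{lem:dens}(c) proves the claim, and it also shows that $\cJ[X_0]=O(1)$. Sum over $j$, let $i\to\infty$ and apply Theorem \ref{thm:info}(b).
\end{proof}

For $v>0$ define $J=J_N(v)\asymp N^{1/(2\beta+1)}$ by
\begin{equation}\label{eq:J}
Q(2\pi J)^{-2\beta}=\frac{2Jv}N\int_0^1x^\beta(1-x^\beta)dx .
\end{equation}
A direct calculation gives
\begin{equation}\label{eq:RN}
\cR_N(v)=\frac{2Jv}N\int_0^1(1-x^\beta)dx=Q(2\pi J)^{-2\beta}+\frac{2Jv}N\int_0^1(1-x^\beta)^2dx .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
\emph{The prior.} Fix $\delta\in(0,1/4)$. Divide $[0,1]$ into $n$ intervals $\Delta_i$ of equal length. For large fixed $n$ there are positive definite matrices $V^{(i)}$ with
\[
I_L(\vt_0(u))\le(V^{(i)})^{-1}\text{ on }\Delta_i,\qquad v_*:=\frac1n\sum_i\tr V^{(i)}\geq(1-\delta)v_L(\vt_0).
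\]
Let $v_{ia}$ and $e_{ia}$, $a=1,\dots,d$, be their eigenvalues and orthonormal eigenvectors. Put $J=J_N(v_*)$ and $x_k=nk/(2J)$. For the $O(J)$ indices $\tau=(i,a,k)$ with $\delta\le x_k\le1-\delta$, let
\[
\psi_\tau(u)=\sqrt{2n}\,\sin(\pi nku)1_{\Delta_i}(u)\,e_{ia},\qquad s_\tau^2=\frac{v_{ia}}N(x_k^{-\beta}-1).
\]
The functions $\psi_\tau$ are orthonormal. Let $w:[0,1]\to[0,1]$ be smooth, vanish near all multiples of $1/n$ and have average at least $1-\delta$ on each $\Delta_i$. Let the $z_\tau$ be independent with a common smooth, symmetric, compactly supported density, which has variance one and Fisher information at most $1+\delta$. The prior is the law of
\[
\vt=\vt_0+f,\qquad f=\sum_\tau s_\tau z_\tau w\psi_\tau .
\]
We have the deterministic bounds $\norm f^2\le CJ/N$ and $\norm f_\infty\le CJ/\sqrt N$. The latter tends to zero because $\beta>1/2$.

\emph{The prior concentrates on $\cF$.} The function $w\psi_\tau$ is a fixed smooth periodic function times a sine of angular frequency $2\pi Jx_k$. Hence $[w\psi_\tau]_\beta^2\le(1+o(1))(2\pi Jx_k)^{2\beta}$ uniformly in $\tau$. It follows that
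\[
E\big[[f]_\beta^2\big]=\sum_\tau s_\tau^2[w\psi_\tau]^2_\beta\le(1+o(1))(2\pi J)^{2\beta}\,\frac{2Jv_*}N\int_\delta^{1-\delta}x^\beta(1-x^\beta)dx ,
\]
and by \eqref{eq:J} the limit superior of this expression is less than $Q$. Moreover,
\[
\Big[\sum_\tau b_\tau w\psi_\tau\Big]_\beta\le CJ^\beta|b| .
\]
For integer orders this follows from the Leibniz rule, and for other orders from H\"older's inequality. So $[f]^2_\beta$ is a quadratic form in $O(J)$ independent variables, whose matrix has norm $O(J^{2\beta}/N)=O(1/J)$. Its variance is $O(1/J)$, and therefore $P(\vt\notin\cF)\to0$.

\emph{The Bayes risk.} We use the van Trees inequality \cite{GiL}. It states that the Bayes risk for an affine function of a scalar parameter is at least its squared slope, divided by the sum of the averaged Fisher information and the information of the prior. Apply it to the parameter $s_\tau z_\tau$, conditionally on the others. The slope of $\ip\vt{\psi_\tau}$ is $\ip{w\psi_\tau}{\psi_\tau}\geq1-\delta-o(1)$. By Lemma \ref{lem:tv}, the Fisher information is at most $N/v_{ia}+o(N)$, uniformly in $\tau$ and on the support of the prior. The information of the prior is at most $(1+\delta)/s_\tau^2$. With Bessel's inequality we obtain, for every estimator,
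\begin{align*}
E\norm{\hat\vt-\vt}^2&\geq(1+o(1))\frac{(1-\delta)^2}{1+\delta}\sum_\tau\frac{v_{ia}}N(1-x_k^\beta)\\
&=(1+o(1))\frac{(1-\delta)^2}{1+\delta}\,\frac{2Jv_*}N\int_\delta^{1-\delta}(1-x^\beta)dx .
\end{align*}

Projecting $\hat\vt$ onto the ball $\norm{\cdot-\vt_0}^2\le CJ/N$ does not increase its loss on the support of the prior. After this projection, the event $\{\vt\notin\cF\}$ contributes $o(J/N)$ to the Bayes risk. Furthermore, $v_L(\vt)\to v_L(\vt_0)$ uniformly on the support. The theorem follows from \eqref{eq:RN} as $\delta\to0$.
\end{proof}

\subsection{Proof for Section \ref{sec4-3}}\label{sec6-4}
We first define $r_N^*$. For rational $b\in(1/2,1]$ and $n\in\N$, consider the class of pairs $(\vt,L)$ with the following properties. The process $L$ satisfies Assumption \ref{ass:L}, $E[e^{|L(1)|/n}]\le n$ and $I_L\le n\one$ on $\Theta$. The curve $\vt$ takes values in $\Theta$ and satisfies
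\begin{equation}\label{eq:osc}
\sum_{j=1}^k\osc\big(\vt;[\tfrac{j-1}k,\tfrac jk]\big)^2\le nk^{1-2b}\qquad\text{for all }k\in\N .
\end{equation}
Enumerate these countably many classes as $\cC_1,\cC_2,\dots$. For fixed $r$ and $i$, we write $x\lesssim y$ if there is a constant $C(r,i)$ such that $x\le C(r,i)y$ for all $N\geq C(r,i)$ and all pairs in $\cC_i$. For each $r$ and $i$ only finitely many such bounds occur below, so one constant serves for all of them. In these bounds the exponents $c>0$ depend only on $b$.

Let $r_N^*$ be the largest $r\in[2p,N]$ such that $C(r',i)\le\log N$ for all $2p\le r'\le r$ and $i\le r$. If there is none, let $r_N^*=2p$. Then $r_N^*\to\infty$. On any fixed class and for all large $N$, every bound $x\lesssim y$ holds for $r=r_N$ in the form $x\le\ell y$.

The next proposition reduces the problem to a regression model. Put $\theta_j=\vt(j/M)$ and $\epsilon_N^2=N^{-1}+N^{1/2-2b}$.

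\begin{Proposition}\label{prop:exp}
We have $\tilde\vt=\bar\vt+\eta+R$ with random step functions $\eta$ and $R$, where $E[\eta]=0$ and:
\begin{enumerate}
\item The covariance matrix of $(\eta_1,\dots,\eta_M)$ is $\frac MN\big(\operatorname{diag}(V_r(\theta_j,\kappa))_j+\mathcal E\big)$ with $\norm{\mathcal E}\lesssim N^{-c}$.
\item For $2\le s\le r+2$ and any choice of components,
\[
\max_{j_1}\sum_{j_2,\dots,j_s}|\cum(\eta_{j_1},\dots,\eta_{j_s})|\lesssim(M/N)^{s-1}.
\]
\item $E\norm R^2\lesssim\epsilon_N^2$. If $b=1$, then $\max_jE|R_j|^2\lesssim1/N$.
\item $P(\max_j\norm{\hat V_j-V_r(\theta_j,\kappa)}>N^{-c})\lesssim N^{-2}$.
\end{enumerate}
\end{Proposition}
\begin{proof}
Write $\mu=\mu_{2r}(\cdot,\kappa)$, $D=D_{2r}(\cdot,\kappa)$ and $T_j^0=T_j-E[T_j]$. We define
\[
\eta_j=W_r(\theta_j,\kappa)\,(T_j^0)^{(r)} .
\]
Let $\omega_j$ and $o_k$ be the oscillations of $\vt$ on $E_j$ and on $[\frac{k-1}N,\frac kN]$. Put $a_k=\sum_{i\geq0}e^{-c_0i}o_{k-i}$, and let $\bar a_j$ be the average of the $a_k$ over the indices entering $T_j$. By \eqref{eq:osc},
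\begin{equation}\label{eq:oscb}
\max_j\omega_j\lesssim M^{\frac12-b},\quad\max_ka_k\lesssim N^{\frac12-b},\quad\frac1M\sum_j\omega_j^4\lesssim M^{1-4b},\quad\frac1M\sum_j\bar a_j^2\lesssim N^{-2b}.
\end{equation}

\emph{Fluctuations.} Each $T_j$ is an average of $N/M+O(r)$ terms. Summing the bound in Lemma \ref{lem:approx}(c) gives (b), and the same bound for the $T_j$ and every fixed order. In particular $\norm{T_j^0}_{L^{20}}\lesssim N^{-1/4}$. The event $\Omega_N=\{\max_j|T_j^0|\le N^{-1/8}\}$ thus satisfies $P(\Omega_N^c)\lesssim N^{-2}$.

Let $k,k'$ belong to the $j$-th block. By Lemma \ref{lem:approx}(b) and (c), $\Cov(\phi_r(k),\phi_r(k'))$ differs from its stationary counterpart at $\theta_j$ by $\lesssim\min(M^{1/2-b},e^{-c_0|k-k'|})$. Therefore
\[
\Big\lVert\frac NM\Cov(T_j^{(r)})-S_r(\theta_j,\kappa)\Big\rVert\lesssim N^{-c}.
\]
Lemma \ref{lem:approx}(c) also gives $\sum_{j'\ne j}\norm{\Cov(T_j,T_{j'})}\lesssim(M/N)^2$. This proves (a).

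\emph{Means.} By Lemma \ref{lem:approx}(b) and H\"older's inequality, $|E[\phi_{2r}(k)]-\mu(\vt(k/N))|\lesssim a_k$. The average of $\vt(k/N)$ over the $j$-th block differs from $\bar\vt_j$ by $\lesssim\bar a_j+M/N$. A Taylor expansion of $\mu$ at $\theta_j$ yields
\begin{equation}\label{eq:mean}
\big|E[T_j]-\mu(\theta_j)-D(\theta_j)(\bar\vt_j-\theta_j)\big|\lesssim\omega_j^2+\bar a_j+M/N .
\end{equation}
On $\Omega_N$ we thus have $\max_j|T_j-\mu(\theta_j)|\lesssim N^{-c}$.

\emph{Linearization.} The map $\gamma$ is an injective immersion and $\Theta_1$ is compact. By the implicit function theorem, $G$ is smooth as long as $t^\gamma$ stays in a neighborhood of $\gamma(\Theta)$. The vectors $\kappa$ of a class form a bounded set, on whose closure $S_r$ is positive semidefinite. Together with Lemma \ref{lem:cs}, this shows that $\Gamma$, $H$ and $V_r(G(\cdot),\cdot)$ have bounded first and second derivatives in neighborhoods of the points $(\mu(\theta_j),\kappa)$. The bounds and the size of the neighborhoods depend only on $r$ and the class.

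For $\theta$ near $\Theta$ we have $G(\mu(\theta))=\theta$ and $\Gamma(\mu(\theta))=\kappa$. Hence $\partial\Gamma(\mu(\theta_j))D(\theta_j)=0$. Put
\[
\Delta_j=|T_j^0|^2+\omega_j^2+\bar a_j+M/N .
\]
By \eqref{eq:mean}, on $\Omega_N$,
\begin{equation}\label{eq:kap}
\Big|\hat\kappa-\kappa-\frac1M\sum_j\partial\Gamma(\mu(\theta_j))T_j^0\Big|\lesssim\frac1M\sum_j\Delta_j .
\end{equation}
The linear term has variance $\lesssim1/N$, and $M^{-1}\sum_jE[\Delta_j^2]\lesssim\epsilon_N^2$ by \eqref{eq:oscb}. Therefore $E[|\hat\kappa-\kappa|^21_{\Omega_N}]\lesssim\epsilon_N^2$. Moreover, $|\hat\kappa-\kappa|\lesssim N^{-c}$ on $\Omega_N$, which gives (d) after decreasing $c$.

Finally, $H(\mu(\theta_j),\kappa)=\theta_j$. Since $W_rD_r=\one$, the derivative of $H$ in its first argument at this point is the map
\[
t\mapsto\partial G\,t+W_r\big(t^{(r)}-D_r\,\partial G\,t\big)=W_rt^{(r)} .
\]
On $\Omega_N$ the projection in Step 3 is inactive for large $N$, and \eqref{eq:mean} gives $|R_j|\lesssim\Delta_j+|\hat\kappa-\kappa|$. On $\Omega_N^c$ we have $|R_j|\le C+|\eta_j|$, so that $E[|R_j|^21_{\Omega_N^c}]\lesssim1/N$. This proves the first part of (c). If $b=1$, then $\max_jE[\Delta_j^2]\lesssim1/N$ by \eqref{eq:oscb}, which gives the second part.
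\end{proof}

We turn to Step 4. Let $\Pi$ be the orthogonal projection onto $(\one-\Lambda)\mathcal P$, which has rank at most $d(\ell+1)$. Put
\[
\mathsf S_\Lambda=\Lambda+\Pi(\one-\Lambda),\qquad\mathsf b_\Lambda=(\mathsf S_\Lambda-\one)\bar\vt=-(\one-\Pi)(\one-\Lambda)\bar\vt .
\]
Then $\hat\vt_N=\mathsf S_{\hat\Lambda}\tilde\vt$, where $\hat\Lambda$ minimizes $\mathrm{Cr}(\Lambda)=\norm{\tilde\vt-\mathsf S_\Lambda\tilde\vt}^2+2\hat v\tr\Lambda/N$. Define
\[
\rho(\Lambda)=\norm{\mathsf b_\Lambda}^2+\bar v\,\frac{\tr\Lambda^2}N,\qquad\bar v=\frac1M\sum_j\tr V_r(\theta_j,\kappa).
\]

\begin{Proposition}\label{prop:oracle}
For $r=r_N$, uniformly on each class $\cC_i$,
\[
E\norm{\hat\vt_N-\bar\vt}^2\le(1+o(1))\min_\Lambda\rho(\Lambda)+O(\ell^9\epsilon_N^2).
\]
\end{Proposition}
\begin{proof}
We first keep $r$ fixed and omit the index $\Lambda$. By Theorem \ref{thm:info}(d) we have $\bar v\geq1/n$. Since $\alpha\geq1/2$, we have $\tr\Lambda\le C\tr\Lambda^2\lesssim N\rho$. The matrices $\Lambda$ and $\Lambda^2$ are positive semidefinite and have constant diagonals. So Proposition \ref{prop:exp}(a) gives
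\begin{equation}\label{eq:Eq}
\Big|E\ip\eta{\Lambda^k\eta}-\bar v\,\frac{\tr\Lambda^k}N\Big|\lesssim N^{-c}\rho,\qquad k=1,2 .
\end{equation}
By Proposition \ref{prop:exp}(a) and (b), for every step function $f$ and $k=1,2$,
\[
E\ip\eta f^2\lesssim\frac{\norm f^2}N,\qquad\Var\ip\eta{\Lambda^k\eta}\lesssim\frac{\tr\Lambda^2}{N^2}\lesssim\frac\rho N .
\]
Let $\chi_k=\ip\eta{\Lambda^k\eta}-E\ip\eta{\Lambda^k\eta}$ and
\[
\Xi=\norm R^2+\sum_\Lambda\Big(\norm{\Pi\eta}^2+\norm{\Pi(\one-\Lambda)\eta}^2+\frac{\ip\eta{\mathsf b}^2+\ip{\Lambda\eta}{\mathsf b}^2+\chi_1^2+\chi_2^2}{\rho}\Big).
\]
The preceding bounds give $E[\Xi]\lesssim\epsilon_N^2+\ell^5/N$.

Put $e=\mathsf S\tilde\vt-\bar\vt$. We have the identities
\begin{align*}
e&=\mathsf b+\Lambda\eta+\Pi(\one-\Lambda)\eta+\mathsf SR,\\
\mathrm{Cr}-\norm{\eta+R}^2&=\norm e^2-2\ip{\eta+R}e+2\hat v\tr\Lambda/N,\\
\ip{\eta+R}e&=\ip\eta{\mathsf b}+\ip\eta{\Lambda\eta}+\ip{\Pi\eta}{\Pi(\one-\Lambda)\eta}+\ip{\Lambda\eta+(\one-\Lambda)\Pi\eta}R+\ip Re .
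\end{align*}
We use them together with \eqref{eq:Eq}, $\norm{\mathsf S}\le2$ and the definition of $\Xi$. Outside the event in Proposition \ref{prop:exp}(d) we obtain, for all $\Lambda$ simultaneously,
\[
\big|\norm e^2-\rho\big|+\big|\mathrm{Cr}-\norm{\eta+R}^2-\rho\big|\lesssim N^{-c}\rho+\sqrt{\rho\,\Xi}+\Xi .
\]
For $r=r_N$ and large $N$, the left-hand side is therefore at most $2\rho/\ell+2\ell^3\Xi$. Since $\hat\Lambda$ minimizes $\mathrm{Cr}$, it follows that
\[
\norm{\hat\vt_N-\bar\vt}^2\le(1+C/\ell)\min_\Lambda\rho(\Lambda)+C\ell^3\Xi .
\]
The exceptional event has probability at most $\ell N^{-2}$, and $\norm{\hat\vt_N}\le2\norm{\tilde\vt}\le C$ always holds. Taking expectations completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Every $\vt\in\cF$ can be written as $\vt=\mathsf p+f_0+f_1$. Here $\mathsf p$ is a polynomial of degree at most $\lceil\beta\rceil$, $f_0$ is fixed with $[f_0]_\beta<\infty$, $[f_1]_\beta^2\le Q$, and $f_0,f_1$ have mean zero. Since $\beta>1/2$, the functions $f=f_0+f_1$ are uniformly bounded. Hence so are the polynomials $\mathsf p$ and their derivatives.

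Choose a rational $b$ with
\[
\tfrac12<b\le\min(\beta,\tfrac34)\qquad\text{and}\qquad2b-\tfrac12>\tfrac{2\beta}{2\beta+1}.
\]
For $\beta\geq3/4$ one can take $b=3/4$. For $\beta<3/4$, the second inequality at $b=\beta$ reads $(4\beta+1)(2\beta-1)>0$, so every $b$ close enough to $\beta$ will do. By the Sobolev embedding and scaling, every interval $E\subset[0,1]$ of length $|E|$ satisfies
\[
\osc(f;E)^2\le C|E|^{2b-1}\int_E\int_E\frac{|f(x)-f(y)|^2}{|x-y|^{1+2b}}\,dx\,dy .
\]
The double integral over $[0,1]^2$ is at most $C[f]_b^2$. Thus \eqref{eq:osc} holds for some $n$, and all pairs $(\vt,L)$ with $\vt\in\cF$ lie in one class $\cC_i$.

By the choice of $b$, $\ell^9\epsilon_N^2=o(N^{-2\beta/(2\beta+1)})$. The $L^2$-modulus of continuity of $f$ gives
\[
\norm{\vt-\bar\vt}^2\le CM^{-2\min(\beta,1)}=o(N^{-2\beta/(2\beta+1)}).
\]
By Proposition \ref{prop:oracle}, it remains to find $\Lambda$ with $\rho(\Lambda)\le(1+o(1))\cR_N(v_L(\vt))$, uniformly on $\cF$.

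Take grid points $\alpha\in[\beta,\beta+1/\ell]$ and $J=(1+o(1))J_N(v_L(\vt))$. They exist for large $N$, because $J_N=o(M)$. By Theorem \ref{thm:info}(d) and the equicontinuity of $\cF$, we have $\bar v=v_L(\vt)+o(1)$. Hence
\[
\bar v\,\frac{\tr\Lambda^2}N=(1+o(1))\frac{2Jv_L(\vt)}N\int_0^1(1-x^\beta)^2dx .
\]
For large $N$ we have $\bar{\mathsf p}\in\mathcal P$, so that $\norm{\mathsf b_\Lambda}\le\norm{(\one-\Lambda)\bar f}$. For $|k|<M/2$, the step functions obtained by averaging $e^{2\pi iku}$ are orthogonal eigenvectors of $\Lambda$, with eigenvalues $\lambda_k$ and norms at most one. The other Fourier terms of $f$ have total norm $O(M^{-\beta})$. Furthermore, $1-\lambda_k$ vanishes for $|k|\le\ell$ and never exceeds $|k/J|^\beta$. Therefore
\[
\norm{\mathsf b_\Lambda}\le(2\pi J)^{-\beta}\bigg(\sqrt Q+\Big(\sum_{|k|>\ell}|2\pi k|^{2\beta}|\hat f_{0,k}|^2\Big)^{1/2}\bigg)+O(M^{-\beta})=(1+o(1))\sqrt Q\,(2\pi J)^{-\beta}.
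\]
The claim follows from \eqref{eq:RN}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
A Lipschitz curve satisfies \eqref{eq:osc} with $b=1$. Put $w_j=\int_{E_j}K_N$. Only $O(Mb_N)$ of these weights are non-zero, and each is $O(1/(Mb_N))$. Since $Mb_N\to\infty$, we have $Mb_N\sum_jw_j^2\to\int K^2$. Moreover,
\[
\int_0^1K_N(\tilde\vt-\vt)=\sum_jw_j\eta_j+\sum_jw_jR_j+O(1/M).
\]
By Proposition \ref{prop:exp}(c), the last two terms are $O(\sqrt{\ell/N})=o((Nb_N)^{-1/2})$ in $L^2$.

By Proposition \ref{prop:exp}(a) and Theorem \ref{thm:info}(d), the covariance matrix of $\sqrt{Nb_N}\sum_jw_j\eta_j$ tends to $I_L(\vt(u))^{-1}\int K^2$. By Proposition \ref{prop:exp}(b), its cumulants of any fixed order $s\geq3$ are $O(\ell(Nb_N)^{1-s/2})$ and tend to zero. The method of moments gives the normal limit. The statement on the centering follows from $\int K_N\vt=\vt(u)+O(b_N)$. The consistency of $\hat V_{j_N}$ follows from Proposition \ref{prop:exp}(d) and Theorem \ref{thm:info}(d).
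\end{proof}

\end{document}
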